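\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{thmA}{Theorem}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasitriangular operators modulo Schatten classes]{Quasitriangular Operators as Schatten Class Perturbations of Triangular Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A66, 47A55, 47B10, 47B20.}

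\begin{abstract}
Every quasitriangular operator on Hilbert space is shown to be the sum of a triangular operator and an operator that lies in all Schatten classes $\Sch_p$, $p>2$. A Hilbert--Schmidt perturbation suffices if the essential spectrum has area zero, and no compact set of positive area has this property. The proof transfers a finite dimensional model of a weighted Bergman shift to the given operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\HH$ be a separable infinite dimensional complex Hilbert space, and denote by $\Sch_p$ the Schatten class with norm $\|\cdot\|_p$. A bounded operator $T$ on $\HH$ is \emph{triangular} if it has an upper triangular matrix in some orthonormal basis $(e_n)_{n=1}^\infty$. It is \emph{quasitriangular} if $\|(I-P_n)TP_n\|\to0$ for some sequence of finite rank orthogonal projections increasing to $I$. Halmos introduced the second notion in 1968 (\cite{Hal}) and showed that it describes the compact perturbations of triangular operators. Douglas and Pearcy (\cite{DP}) found that a quasitriangular $T$ satisfies
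\begin{equation}\label{Q}\tag{Q}
\ind(T-z)\geq0\quad\text{whenever $T-z$ is semi-Fredholm.}
\end{equation}
The converse is the 1973 theorem of Apostol, Foia\c s, and Voiculescu (\cite{AFV}), on which much of the approximation theory of Hilbert space operators rests.

Once a compact perturbation is known to exist, one asks how fast its singular values can decay. For the diagonalization of a self-adjoint operator, Weyl's compact perturbation was improved to a Hilbert--Schmidt one by von Neumann, and to one in $\Sch_p$, $p>1$, by Kuroda (\cite{Kur}). For normal operators, Berg's compact perturbation (\cite{Berg}) was improved to a Hilbert--Schmidt one by Voiculescu (\cite{V1}). To study the same question for triangularization, Voiculescu considered in \cite{V2} the moduli
\[
q_p(T)=\liminf_P\|(I-P)TP\|_p,
\]
where $P$ runs through the directed set of finite rank orthogonal projections. He showed that for $p=2$ the trace of $T^*T-TT^*$ is an obstruction, and he pursued the case of trace class self-commutators in \cite{V3}.

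This leaves the question of whether every quasitriangular operator can be triangularized within some Schatten class, or whether further obstructions appear for larger $p$. The results above use the spectral theorem or a hypothesis on the self-commutator. For general operators the author knows of no earlier answer for any finite $p$. The present paper determines the exact range of exponents, together with the essential spectra for which the endpoint is attained.

\begin{thmA}\label{main}
Let $T$ be a quasitriangular operator on $\HH$ and let $\eta>0$.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item\label{ma} For every $p>2$ there is $K\in\bigcap_{q>2}\Sch_q$ with $\|K\|_p<\eta$ such that $T+K$ is triangular.
\item\label{mb} If the essential spectrum of $T$ has area zero, then $K$ can be chosen with $\|K\|_2<\eta$.
\end{enumerate}
The hypothesis in \ref{mb} is optimal in the following sense.
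\begin{enumerate}[label=(\alph*),leftmargin=22pt,start=3]
\item\label{mc} Every compact subset of $\C$ of positive area is the essential spectrum of a quasitriangular operator that has no triangular Hilbert--Schmidt perturbation.
\end{enumerate}
\end{thmA}

The new content lies in \ref{ma} and \ref{mb}. Statement \ref{mc} combines Voiculescu's trace obstruction with a construction of Carey and Pincus (\cite{CP}). The proof of \ref{ma} assumes only \eqref{Q}, so it also yields the Apostol--Foia\c s--Voiculescu theorem. One consequence of \ref{mb} is that every operator with real spectrum, whatever the growth of its resolvent, acquires a complete system of eigenvectors after a small Hilbert--Schmidt perturbation.

Not all of the compact theory survives the passage to Schatten classes. Herrero showed in \cite{Her} that the diagonal of the triangular operator can be prescribed, subject to spectral restrictions. In particular, it can be taken to be zero if $T$ is quasinilpotent. Proposition \ref{diagonal} shows that this fails in $\Sch_p$ for every finite $p$.

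Several ingredients of the proof are known ideas. Using orthonormal approximate eigenvectors as a spare diagonal summand is standard (see Fillmore, Stampfli, and Williams, \cite{FSW}). Spreading one large error over many dimensions is in the spirit of Berg's work on weighted shifts (\cite{Berg2}). Here the spreading is done by a Gaussian weight, and it is measured with H\"ormander's $\dbar$-estimate (\cite{Hor}) and the Berger--Shaw inequality (\cite{BS}). Dimensions are controlled by the theorem of Batson, Spielman, and Srivastava (\cite{BSS}), used as in sampling discretization (see, e.g., \cite{LT}). The Cauchy--Green formula serves as a functional calculus, as in Dyn'kin's work (\cite{Dyn}).

Section \ref{heur} describes the mechanism on an example and Section \ref{prelim} collects elementary facts. The finite dimensional model is built in Section \ref{model}. Section \ref{proof} proves \ref{ma} and \ref{mb}, assuming one theorem on intertwining maps, which is established in Section \ref{inter}. Section \ref{limits} contains the two negative results and the last section lists some problems.

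Inner products are linear in the first variable and $P_E$ is the orthogonal projection onto $E$. The essential spectrum $\sigma_e(T)$ is the set of $z$ for which $T-z$ is not Fredholm. Area measure is written $dA$, the area of a set $\Sigma$ is $|\Sigma|$, and $\mathcal O(\Omega)$ is the space of holomorphic functions on $\Omega$. Up to the end of Section \ref{inter}, the letter $C$ denotes absolute constants and $C_\eta$ denotes constants that depend only on $\eta$.

\section{The mechanism illustrated on the unilateral shift}\label{heur}

This section is informal and nothing in it is used later.

Suppose that a linear map $Y_0:\C^N\to\HH$ satisfies $TY_0=Y_0(D+b)+R$, where $D$ is diagonal and $R$ is very small. The range of $Y_0$ need not be almost invariant, because $Y_0$ may be nearly singular. Suppose also that $T$ has orthonormal eigenvectors, orthogonal to $\ran Y_0$, whose eigenvalues are the entries of $D$. They define an isometry $\Lambda$ with $T\Lambda=\Lambda D$. The map $Y=Y_0+t\Lambda$ is bounded below by $t$ and
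\[
TY-Y(D+b)=R-t\Lambda b.
\]
If $R$ is much smaller than $t$, then the failure of invariance of $\ran Y$ is essentially at most $b$. The norm of $Y_0$ plays no role.

Now let $T$ be the direct sum of the unilateral shift and a diagonal operator whose spectrum is the closed unit disk, and let $x$ be the first basis vector of the shift. On the Bergman space of a slightly larger disk, $f\mapsto f(T)x$ intertwines multiplication by $z$ with $T$. It is exponentially small on functions with a zero of high order at the origin. Discarding these functions leaves a finite dimensional space and a very small $R$.

The matrix $b$ will be comparable to the square root of the self-commutator of the Bergman shift. With the weight $e^{-|z|^2/\delta^2}$, this square root has about $\delta^{-2}$ significant singular values, each about $\delta$. Its $\Sch_p$-norm is thus about $\delta^{1-2/p}$, which explains the threshold $p=2$.

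Two difficulties arise in general. First, the entries of $D$ may lie slightly outside $\sigma_e(T)$, where only approximate eigenvectors exist. Each one contributes an error, so $N$ must be kept small. Second, $N$ depends on the norm of the map $f\mapsto f(T)x$, and the resolvent of $T$ may be far larger than its image in the Calkin algebra. They are addressed in Sections \ref{model} and \ref{inter} respectively.

\section{Defects and the essential minimum modulus}\label{prelim}

\begin{dfn}
The \emph{defect} of a finite dimensional subspace $E$ is the operator $\Delta(T,E)=(I-P_E)TP_E$. The subspace is called \emph{thin} if its defect has rank at most one, i.e., $TE\subset E+\C v$ for some vector $v$.
\end{dfn}

The essential minimum modulus of $T-z$ is
\[
\rho_T(z)=\sup_{\dim F<\infty}\ \inf\big\{\|(T-z)x\|:\ x\perp F,\ \|x\|=1\big\}.
\]
Equivalently, it is the least point of the essential spectrum of $|T-z|$. The following facts are standard.
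\begin{enumerate}[label=($\rho$\arabic*),leftmargin=30pt]
\item\label{r1} The function $\rho_T$ is $1$-Lipschitz, it is unchanged by compact perturbations of $T$, and $\rho_T(z)\geq|z|-\|T\|$. It is positive precisely when $T-z$ has closed range and finite dimensional kernel.
\item\label{r2} If $T-z$ is Fredholm, then $\rho_{T^*}(\bar z)=\rho_T(z)$.
\item\label{r3} If $M$ is a closed infinite dimensional invariant subspace, then $\rho_{T|_M}\geq\rho_T$.
\item\label{r4} If finite dimensional subspaces $E_n$ increase and have dense union, then $\inf\{\|(T-z)x\|:x\perp E_n,\ \|x\|=1\}$ increases to $\rho_T(z)$, uniformly on compact sets.
\end{enumerate}
For \ref{r4}, note that unit vectors $x_n\perp E_n$ are weakly null and that all the functions involved are $1$-Lipschitz.

Under \eqref{Q}, if $\rho_T(z)>0$ then the cokernel of $T-z$ is finite dimensional as well. Therefore
\begin{equation}\label{zero set}
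\sigma_e(T)=\{z:\rho_T(z)=0\}.
\end{equation}
Both \eqref{Q} and $\sigma_e(T)$ are preserved by finite rank perturbations and by compressions to subspaces of finite codimension.

\section{A finite dimensional model of the Bergman shift}\label{model}

In this section $\Omega$ is a bounded open set whose boundary consists of finitely many disjoint smooth Jordan curves, and $\delta>0$. Put $d\nu=e^{-|z|^2/\delta^2}dA$ on $\Omega$ and $\A=\mathcal O(\Omega)\cap L^2(\nu)$. Let $S$ be multiplication by $z$ on $\A$.

\begin{prop}\label{finite model}
Let $0<\eta<1$ and let $V\neq\{0\}$ be a finite dimensional subspace of $\A$ with $S^*V\subset V$. There are $N\leq C_\eta\dim V$, a diagonal $N\times N$ matrix $D$ with diagonal entries in $\Omega$, an $N\times N$ matrix $b$, and a linear map $U:\C^N\to V$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item $\|U\|\leq2$ and $U$ has a right inverse of norm at most one.
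\item $U(D+b)=P_VSU$.
\item $\|b\|\leq2\delta$ and $\|b\|_2\leq(1+\eta)(|\Omega|/\pi)^{1/2}$.
\end{enumerate}
\end{prop}

Two lemmas are needed. The first concerns the Hankel operator
\[
H:\A\to L^2(\nu),\qquad Hf=(I-P_\A)(\bar zf)=\bar zf-S^*f.
\]

\begin{lem}\label{hankel}
$\|H\|\leq\delta$ and $\|H\|_2^2\leq|\Omega|/\pi$.
\end{lem}

\begin{proof}
H\"ormander's theorem in one variable (\cite{Hor}) states that if $\varphi$ is smooth and $\varphi_{z\bar z}>0$, then $\dbar u=f$ has a solution on $\Omega$ with
\[
\int_\Omega|u|^2e^{-\varphi}dA\leq\int_\Omega\frac{|f|^2}{\varphi_{z\bar z}}e^{-\varphi}dA,
\]
whenever the right side is finite. Take $\varphi=|z|^2/\delta^2$ and $f\in\A$. Then $\bar zf-u\in\A$, so $\|Hf\|\leq\|u\|\leq\delta\|f\|$.

The Berger--Shaw inequality (\cite{BS}) states that a rationally cyclic hyponormal operator $S$ satisfies $\tr(S^*S-SS^*)\leq|\sigma(S)|/\pi$. Here $S^*S-SS^*=H^*H$ and $\sigma(S)=\overline\Omega$. As $\Omega$ is smoothly bounded, the rational functions with poles off $\overline\Omega$ are dense in its Bergman space (see, e.g., \cite{Hed}). The weight is bounded above and below on $\Omega$, so the function $1$ is rationally cyclic for $S$.
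\end{proof}

\begin{lem}\label{sampling}
Let $0<\eta<1$ and let $W\subset L^2(\nu)$ be a finite dimensional space of continuous functions. There are $N\leq C_\eta\dim W$, points $z_1,\ldots,z_N\in\Omega$, and $s_1,\ldots,s_N>0$ such that $\Theta g=(s_jg(z_j))_{j=1}^N$ satisfies
\[
\|g\|\leq\|\Theta g\|\leq(1+\eta)\|g\|\quad\text{for all }g\in W.
\]
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_d$ be an orthonormal basis of the real span of the real and imaginary parts of the members of $W$, so that $d\leq2\dim W$. Put $x(z)=(g_i(z))_i\in\R^d$. Since $\int xx^{\mathsf T}d\nu=I$, some finite combination $X$ of the matrices $x(z)x(z)^{\mathsf T}$, with positive coefficients, satisfies $I\leq X\leq(1+\eta)I$.

The theorem of Batson, Spielman, and Srivastava (\cite{BSS}) states that the terms of any finite sum $X$ of positive rank one real $d\times d$ matrices can be given non-negative weights, at most $C_\eta d$ of them non-zero, so that the new sum $X'$ satisfies $X\leq X'\leq(1+\eta)X$. Write $X'=\sum_js_j^2x(z_j)x(z_j)^{\mathsf T}$ and apply $I\leq X'\leq(1+\eta)^2I$ to the real and imaginary parts of $g$.
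\end{proof}

\begin{proof}[Proof of Proposition \ref{finite model}]
Apply Lemma \ref{sampling} to $W=V+\bar zV$, which contains $HV$, and let $D$ have diagonal entries $z_1,\ldots,z_N$. The map $\Theta|_V$ has a left inverse $\tau:\C^N\to V$ with $\|\tau\|\leq1$. Define $U=(\Theta|_V)^*$ and $b=-(\Theta H\tau)^*$. Then $U\tau^*=I_V$, which gives (i), and (iii) follows from Lemma \ref{hankel}. For $f\in V$,
\[
(D+b)^*\Theta f=\Theta(\bar zf)-\Theta Hf=\Theta S^*f.
\]
The adjoint of this identity is (ii).
\end{proof}

\section{Almost invariant subspaces and triangularization}\label{proof}

\subsection{The intertwining map}
The next theorem connects holomorphic functions with $T$. It is the only place where the sign of the index is used, apart from \eqref{zero set}. Its proof is postponed to Section \ref{inter}. What matters is that the bound in \ref{i4} is polynomial in $1/\e$ and does not involve the resolvent of $T$.

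\begin{thm}\label{intertwiner}
Let $T$ satisfy \eqref{Q} and $\|T\|\leq1$, and write $\rho=\rho_T$. Let $E_0$ be a thin subspace, $0<\eta<1$, and $0<\e\leq1/5$. Put $\Gamma=\{2\e\leq\rho\leq3\e\}$ and let $\Omega$ be an open set containing $\{\rho\leq3\e\}$.

There are an operator $T'$, with $T'-T$ of rank at most one and norm at most $\eta$, a finite dimensional subspace $F\supset E_0$, a vector $v'\in F^\perp$, and a linear map $J:\mathcal O(\Omega)\to F^\perp$ such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item\label{i1} $\Delta(T',F)=\langle\cdot,\phi\rangle v'$ for some $\phi\in F$ with $\|\phi\|\leq1$.
\item\label{i2} $\|J1-v'\|\leq\eta$.
\item\label{i3} $(I-P_F)T'Jf=J(zf)$ for all $f\in\mathcal O(\Omega)$.
\item\label{i4} $\|Jf\|\leq C\eta^{-1}\e^{-2}\sup_\Gamma|f|$ for all $f\in\mathcal O(\Omega)$.
\end{enumerate}
\end{thm}

\subsection{Enlarging a thin subspace}

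\begin{prop}\label{one step}
Let $T$ satisfy \eqref{Q}, let $E_0$ be a thin subspace, and let $\theta>0$. There is a finite dimensional subspace $G\supset E_0$ with
\[
\|\Delta(T,G)\|<\theta\quad\text{and}\quad\|\Delta(T,G)\|_2<\big(|\sigma_e(T)|/\pi\big)^{1/2}+\theta.
\]
\end{prop}

\begin{proof}
By scaling, assume $\|T\|\leq1$. Write $\rho=\rho_T$ and fix $0<\eta<1$.

\textbf{Step 1:} \emph{The choice of scale.} Put $a_k=|\{4^{-k}<\rho\leq4^{1-k}\}|$ for $k\geq2$. These sets are disjoint and lie in a fixed disk, so $\sum_ka_k<\infty$. Therefore $ka_k\to0$ along some subsequence. All limits below are taken along this subsequence, with $\eta$ fixed.

Put $\e=4^{-k}$ and choose a smoothly bounded open set $\Omega$ with
\[
\{\rho\leq4\e\}\subset\Omega\subset\{\rho<5\e\}\subset\{|z|<2\}.
\]
By \eqref{zero set}, $|\Omega|\to|\sigma_e(T)|$. Let $\Gamma,T',F,v',J$ be given by Theorem \ref{intertwiner}, and define $\A$ and $S$ as in Section \ref{model} with $\delta=\eta$.

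\textbf{Step 2:} \emph{The subspace $V$.} Let $Z$ be a maximal $\e/4$-separated subset of $\Gamma$, which is non-empty since $\rho$ takes every non-negative value. The open disks of radius $\e/8$ centered in $Z$ are disjoint and lie in $\{\e<\rho\leq4\e\}$. Hence $\#Z\leq Ca_k\e^{-2}$.

Let $V$ be the orthogonal complement in $\A$ of the functions that vanish to order at least $10k$ at each point of $Z$. Then $S^*V\subset V$ and $\dim V\leq Cka_k\e^{-2}$. Proposition \ref{finite model} provides $N,D,b,U$ with
\begin{equation}\label{N small}
N\e^2\leq C_\eta ka_k\longrightarrow0.
\end{equation}

Let $g\in\A\ominus V$ have norm one. For $\zeta\in Z$, the disk of radius $\e$ about $\zeta$ lies in $\Omega$. By the mean value inequality, $|g|\leq2e^{2/\eta^2}/\e$ on the concentric disk of radius $\e/2$. On the disk of radius $\e/4$, the Schwarz lemma improves this by the factor $2^{-10k}=\e^5$. The latter disks cover $\Gamma$, so Theorem \ref{intertwiner} \ref{i4} gives
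\begin{equation}\label{gamma small}
\gamma:=\big\|J|_{\A\ominus V}\big\|\leq C_\eta\e^2.
\end{equation}

\textbf{Step 3:} \emph{The subspace $G$.} The entries $z_j$ of $D$ satisfy $\rho_{T'}(z_j)<5\e$. Choose inductively orthonormal vectors $u_1,\ldots,u_N$, orthogonal to $F+JV$, with $\|(T'-z_j)u_j\|<5\e$. They define an isometry $\Lambda:\C^N\to F^\perp$ with
\begin{equation}\label{room}
\|T'\Lambda-\Lambda D\|_2\leq5\e\sqrt N.
\end{equation}
Put $Y=JU+\eta\Lambda$ and $G=F\oplus\ran Y$. The ranges of $JU$ and $\Lambda$ are orthogonal, so the inverse $Y^{-1}:\ran Y\to\C^N$ has norm at most $1/\eta$.

\textbf{Step 4:} \emph{The defect of $G$.} Write $Q=I-P_F$. Theorem \ref{intertwiner} \ref{i3} and Proposition \ref{finite model} (ii) yield
\[
QT'JU=JSU=JU(D+b)+J(I-P_V)SU.
\]
Consequently $QT'Y=Y(D+b)-\eta\Lambda b+R$, where
\[
R=J(I-P_V)SU+\eta Q(T'\Lambda-\Lambda D).
\]
By \eqref{N small}, \eqref{gamma small}, and \eqref{room}, $\|R\|_2\leq(4\gamma+5\e)\sqrt N\to0$. Since $I-P_G$ annihilates both $F$ and $\ran Y$,
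\begin{equation}\label{defect Y}
\Delta(T',G)|_{\ran Y}=(I-P_G)\big(-\Lambda b(\eta Y^{-1})+RY^{-1}\big).
\end{equation}

To treat $F$, choose $h\in\C^N$ with $Uh=P_V1$ and $\|h\|\leq\|1\|_\A\leq4$. Then $Yh=J1-J(I-P_V)1+\eta\Lambda h$. By Theorem \ref{intertwiner} \ref{i1} and \ref{i2},
\begin{equation}\label{defect F}
\big\|\Delta(T',G)|_F\big\|_2\leq\|v'-Yh\|\leq5\eta+4\gamma.
\end{equation}
Finally, $\|\Delta(T,G)-\Delta(T',G)\|_2\leq\eta$. Together with \eqref{defect Y}, \eqref{defect F}, and the bounds on $b$, this gives
\begin{align*}
\limsup_k\|\Delta(T,G)\|&\leq8\eta,\\
\limsup_k\|\Delta(T,G)\|_2&\leq(1+\eta)\big(|\sigma_e(T)|/\pi\big)^{1/2}+6\eta.
\end{align*}
It remains to take $\eta$ small and then $k$ large.
\end{proof}

\subsection{The triangular perturbation}

\begin{cor}[Theorem \ref{main} \ref{ma} \& \ref{mb}]\label{main cor}
Let $T$ satisfy \eqref{Q}, $p>2$, and $\eta>0$. There is $K\in\bigcap_{q>2}\Sch_q$ with $\|K\|_p<\eta$ such that $T+K$ is triangular. If $|\sigma_e(T)|=0$, then $K$ can be chosen with $\|K\|_2<\eta$.
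\end{cor}

\begin{proof}
If $|\sigma_e(T)|=0$, put $p_n=2$ for all $n$. Otherwise choose $p_n\in(2,p]$ decreasing to $2$. Let $(x_n)$ be dense in $\HH$ and put $G_0=\{0\}$ and $T_0=T$.

Suppose that $T_{n-1}$ is a finite rank perturbation of $T$ with a finite dimensional invariant subspace $G_{n-1}$. Its compression $B_n$ to $G_{n-1}^\perp$ satisfies \eqref{Q} and has essential spectrum $\sigma_e(T)$. The span of $(I-P_{G_{n-1}})x_n$ is thin for $B_n$. By Proposition \ref{one step} and the inequality $\|X\|_q\leq\|X\|^{1-2/q}\|X\|_2^{2/q}$, it lies in a finite dimensional $G'\subset G_{n-1}^\perp$ with
\[
\|\Delta(B_n,G')\|_{p_n}<2^{-n}\eta.
\]
Let $K_n=-\Delta(B_n,G')$, extended by zero on $G_{n-1}$. Then $G_n=G_{n-1}\oplus G'$ contains $x_n$ and is invariant under $T_n=T_{n-1}+K_n$.

The operator $K=\sum_nK_n$ satisfies the stated estimates. As $K_m$ vanishes on $G_n$ for $m>n$, each $G_n$ is invariant under $T+K$. The union of these subspaces is dense. Schur's theorem, applied to the compressions of $T+K$ to the spaces $G_n\ominus G_{n-1}$, provides the required basis.
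\end{proof}

\begin{cor}
In Corollary \ref{main cor} one may also require that the eigenvectors of $T+K$ span a dense subspace. In particular, every operator whose spectrum has area zero has an arbitrarily small Hilbert--Schmidt perturbation with this property.
\end{cor}

\begin{proof}
A small diagonal trace class perturbation makes the diagonal entries of a triangular matrix distinct. The span of the first $n$ basis vectors then has a basis of eigenvectors, for every $n$. If $\sigma(T)$ has area zero then the resolvent set is dense, so \eqref{Q} holds by the continuity of the index.
\end{proof}

\section{Construction of the intertwining map}\label{inter}

Fix $T,E_0,\eta,\e,\Omega$ as in Theorem \ref{intertwiner}. If $E_0$ lies in a finite dimensional invariant subspace $F$, the theorem holds with $T'=T$, $v'=0$, and $J=0$. Assume henceforth that it does not. Put
\[
O=\{\rho>\e\}\quad\text{and}\quad O_3=O\cap\{|z|<3\}.
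\]

\subsection{Discarding a finite dimensional part}
Approximate eigenvectors that are invisible in the Calkin algebra will be absorbed into a large subspace. This can be done without increasing the rank of the defect.

\begin{lem}\label{krylov}
There are a closed invariant subspace $M$ and a thin subspace $E$, with $E_0\subset E\subset M$, such that for all $z\in O$ the operator $T|_M-z$ is Fredholm of non-negative index and
\begin{equation}\label{lower}
\|(T|_M-z)^*y\|\geq\tfrac\e2\|y\|\quad\text{for all }y\in M\ominus E.
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be thin, say $TE\subset E+\C v$. Then $E+TE$ equals $E$ or $E+\C v$, and it is thin in either case. If $\lambda\notin\sigma_e(T)$, then $E'=E+\{w:(T-\lambda)w\in E\}$ is finite dimensional and $TE'\subset E'+\C v$, so it is thin as well.

Choose one point $\lambda$ in each component of $\C\setminus\sigma_e(T)$. Starting from $E_0$, apply these countably many operations in an order in which each occurs infinitely often. This produces thin subspaces $E_0\subset E_1\subset\cdots$. Let $M_0$ be their union and $M$ its closure. Then $M$ is invariant, and therefore infinite dimensional.

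For each chosen $\lambda$,
\[
\ker(T-\lambda)\subset M_0\quad\text{and}\quad(T-\lambda)M_0=M_0\cap\ran(T-\lambda).
\]
Thus the codimension of $(T-\lambda)M_0$ in $M_0$ is at most that of $\ran(T-\lambda)$ in $\HH$. By \ref{r1} and \ref{r3}, the space $(T-\lambda)M$ is closed, so the same bound holds for its codimension in $M$. It follows that
\[
\ind(T|_M-\lambda)\geq\ind(T-\lambda)\geq0.
\]
For every $z\notin\sigma_e(T)$, the operator $T|_M-z$ has closed range and finite dimensional kernel. By the continuity of the index, it is Fredholm of non-negative index.

Now \ref{r2} and \ref{r3} give $\rho_{(T|_M)^*}(\bar z)\geq\rho(z)$ for these $z$. Apply \ref{r4} to $(T|_M)^*$ and the subspaces $E_n$. For large $n$, \eqref{lower} holds with $E=E_n$ on the compact set $\{\rho\geq\e,\ |z|\leq2\}$. For $|z|>2$ it is automatic.
\end{proof}

Put $M_1=M\ominus E$ and let $B$ be the compression of $T$ to $M_1$. Write
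\[
\Delta(T,E)=\langle\cdot,\phi\rangle v,\qquad v\in M_1,\ \|v\|=1,\quad\phi\in E,\ \|\phi\|\leq1.
\]
Define $L(z):M_1\oplus\C\to M_1$ by $L(z)(w,c)=(z-B)w+cv$. For $y\in M_1$,
\[
L(z)^*y=\big((z-B)^*y,\langle y,v\rangle\big),\qquad(z-T|_M)^*y=(z-B)^*y-\langle y,v\rangle\phi.
\]
The two terms in the last expression are orthogonal. Hence \eqref{lower} yields $\|L(z)^*y\|\geq(\e/2)\|y\|$ for $z\in O$. For such $z$ the operator $L(z)$ is onto and
\begin{equation}\label{kernel distance}
\dist\big(\xi,\ker L(z)\big)\leq\tfrac2\e\|L(z)\xi\|\quad\text{for all }\xi\in M_1\oplus\C.
\end{equation}
Moreover $\ind L(z)=\ind(z-T|_M)+1\geq1$, so $\ker L(z)\neq\{0\}$.

\subsection{A local resolvent of polynomial size}
The equation $(z-B)r=v$ may have no solution on a whole component of $O$. A random rank one perturbation, familiar as feedback in control theory, repairs this.

\begin{lem}\label{feedback}
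There is $\psi\in M_1$ with $\|\psi\|\leq\eta$ such that $B'=B+\langle\cdot,\psi\rangle v$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item There is a measurable $r:O_3\to M_1$ with $(z-B')r(z)=v$ almost everywhere and $\int_{O_3}\|r\|\,dA\leq C\eta^{-1}\e^{-1}$.
\item Near each point of $O$, the equation $(z-B')\tilde r(z)=v$ has a meromorphic solution.
\end{enumerate}
\end{lem}

\begin{proof}
For any choice of $\psi$,
\begin{equation}\label{kernel solves}
(w,c)\in\ker L(z)\quad\Longrightarrow\quad(z-B')w=-\big(c+\langle w,\psi\rangle\big)v.
\end{equation}

Let $\zeta_1,\ldots,\zeta_d$ be a maximal $\e/8$-separated subset of $O_3$, so that $d\leq C\e^{-2}$. Choose unit vectors $\xi_i=(w_i,c_i)\in\ker L(\zeta_i)$ and let $W$ be the span of the $w_i$. For $z\in O_3$, take the first $i$ with $|z-\zeta_i|\leq\e/8$ and let $(w(z),c(z))$ be the orthogonal projection of $\xi_i$ onto $\ker L(z)$. This defines a measurable function of norm at most one. By \eqref{kernel distance}, its value is within $1/4$ of $\xi_i\in W\oplus\C$. Therefore
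\begin{equation}\label{large part}
\max\big\{\|P_Ww(z)\|,|c(z)|\big\}\geq\tfrac12.
\end{equation}

Put $\sigma=\eta/(2\sqrt d)$ and let $\psi$ be a centered complex Gaussian vector in $W$ with covariance $\sigma^2I_W$. Then $\|\psi\|\leq\eta$ with probability at least $3/4$. The variable
\[
t(z)=c(z)+\langle w(z),\psi\rangle
\]
is complex Gaussian with mean $c=c(z)$ and variance $s^2$, where $s=\sigma\|P_Ww(z)\|$. By \eqref{large part}, $m=\max\{|c|,s\}\geq\sigma/2$.

If $s>0$, the density of $t(z)$ is at most $C/m^2$ on the disk $\{|t|<m/2\}$. This is clear when $m=s$, and when $m=|c|$ it follows from the bound $(\pi s^2)^{-1}e^{-|c|^2/(4s^2)}$. Integrating $1/|t|$ over this disk and over its complement gives
\[
\mathbb E\,|t(z)|^{-1}\leq C/m\leq C\eta^{-1}\e^{-1}.
\]
The same estimate is trivial if $s=0$. By Fubini's theorem and Markov's inequality, some $\psi$ satisfies both $\|\psi\|\leq\eta$ and $\int_{O_3}|t|^{-1}dA\leq C\eta^{-1}\e^{-1}$. In view of \eqref{kernel solves}, $r=-w/t$ satisfies (i).

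For $|z|>2$, statement (ii) holds with $\tilde r(z)=(z-B')^{-1}v$. Let $z_0\in O_3$. As $L(z_0)$ is onto, $L$ has a holomorphic right inverse $R$ on a disk in $O_3$ about $z_0$. Choose $z_1$ in this disk with $t(z_1)\neq0$ and put
\[
\big(\tilde w(z),\tilde c(z)\big)=\big(I-R(z)L(z)\big)\big(w(z_1),c(z_1)\big)\in\ker L(z).
\]
The holomorphic function $\tilde t=\tilde c+\langle\tilde w,\psi\rangle$ does not vanish at $z_1$. Thus $\tilde r=-\tilde w/\tilde t$ is the desired solution.
\end{proof}

\subsection{The Cauchy--Green integral}
Let $\chi=\max\{0,\min\{1,3-\rho/\e\}\}$. This Lipschitz function has compact support in $\Omega$ and equals one on $\{\rho\leq2\e\}$. Its derivative $\dbar\chi$ is bounded by $1/\e$ and vanishes outside $\Gamma\subset O_3$. Define $J_0:\mathcal O(\Omega)\to M_1$ by
\[
J_0f=-\frac1\pi\int_\Gamma f\,r\,\dbar\chi\,dA.
\]
Since $B'r(z)=zr(z)-v$ and $\int f\,\dbar\chi\,dA=0$, Lemma \ref{feedback} gives
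\begin{equation}\label{J0}
B'J_0f=J_0(zf)\quad\text{and}\quad\|J_0f\|\leq C\eta^{-1}\e^{-2}\sup_\Gamma|f|.
\end{equation}
A \emph{root vector} of $B'$ is a vector annihilated by a power of $B'-\lambda$, for some $\lambda\in\C$.

\begin{lem}\label{roots}
The vector $v-J_01$ lies in the closed span of the root vectors of $B'$.
\end{lem}

\begin{proof}
Let $y\in M_1$ be orthogonal to all root vectors. Expand a local meromorphic solution from Lemma \ref{feedback} (ii) at a pole $\lambda$ as $\tilde r(z)=\sum_nr_n(z-\lambda)^n$. Comparing coefficients gives $(B'-\lambda)r_n=r_{n-1}$ for $n<0$. As $r_n=0$ for all sufficiently negative $n$, each $r_n$ with $n<0$ is a root vector. Hence $\langle\tilde r,y\rangle$ has only removable singularities.

Two solutions of $(z-B')r=v$ at the same point $z$ differ by a root vector. The local functions $\langle\tilde r,y\rangle$ therefore fit together into a holomorphic function $g$ on $O$, and $g=\langle r,y\rangle$ almost everywhere on $O_3$. Near infinity, $g(z)=\langle v,y\rangle z^{-1}+O(|z|^{-2})$.

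The function $(1-\chi)g$, extended by zero, is locally Lipschitz on $\C$. By Green's formula,
\[
\langle J_01,y\rangle=\frac1\pi\int_{|z|<3}\dbar\big((1-\chi)g\big)\,dA=\frac1{2\pi i}\oint_{|z|=3}g\,dz=\langle v,y\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intertwiner}]
By Lemma \ref{roots}, there is a finite dimensional $B'$-invariant subspace $F_1\subset M_1$ with $\dist(v-J_01,F_1)\leq\eta$. Put
\[
T'=T+\langle\cdot,\psi\rangle v,\qquad F=E\oplus F_1,\qquad Q=I-P_F,
\]
and define $v'=Qv$ and $J=QJ_0$. Statements \ref{i2} and \ref{i4} are immediate.

The operators $T'$ and $T$ agree on $E$, while $T'w-B'w\in E$ for $w\in M_1$. In particular $T'F_1\subset F$, and \ref{i1} follows. For $w\in M_1$ one has $w-Qw\in F_1$, so that $QT'Qw=QT'w=QB'w$. Taking $w=J_0f$ and using \eqref{J0} yields \ref{i3}.
\end{proof}

\section{The limits of Schatten class triangularization}\label{limits}

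\subsection{Essential spectra of positive area}
The trace argument below is Voiculescu's (\cite{V2}).

\begin{prop}[Theorem \ref{main} \ref{mc}]
Let $\Sigma\subset\C$ be compact with $|\Sigma|>0$. There is a quasitriangular $T$ with $\sigma_e(T)=\Sigma$ such that $T+K$ is not triangular for any $K\in\Sch_2$.
\end{prop}

\begin{proof}
By a theorem of Carey and Pincus (\cite{CP}), the indicator function of $\Sigma$ is the principal function of a hyponormal operator $T_0$ with rank one self-commutator. The spectrum of $T_0$ is the essential support of this function, so it lies in $\Sigma$. Let $T$ be the direct sum of $T_0$ and a diagonal operator whose spectrum and essential spectrum equal $\Sigma$. Then $T-z$ is invertible off $\Sigma$ and is not semi-Fredholm on $\Sigma$. Thus \eqref{Q} holds and $T$ is quasitriangular.

Suppose that $K\in\Sch_2$ and that $T+K$ is triangular. Let $P_n$ project onto the first $n$ vectors of the corresponding basis. Then
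\begin{align*}
\tr P_n(T^*T-TT^*)P_n&=\|(I-P_n)TP_n\|_2^2-\|P_nT(I-P_n)\|_2^2\\
&\leq\|(I-P_n)K\|_2^2\longrightarrow0.
\end{align*}
This is impossible, since $T^*T-TT^*$ is positive and non-zero.
\end{proof}

\subsection{The diagonal cannot be prescribed}
The next proof is a Phragm\'en--Lindel\"of argument of the kind used in Keldysh's completeness theorems.

\begin{prop}\label{diagonal}
For every $p<\infty$ there is a quasinilpotent operator $T$ such that, for all $K\in\Sch_p$, the space $\bigcup_n\ker(T+K)^n$ is not dense. In particular, $T+K$ is never triangular with zero diagonal.
\end{prop}

\begin{proof}
It may be assumed that $p\geq2$ is an integer. By Harnack's inequality, there is an absolute constant $C_0\geq1$ such that $h(-2r)\leq C_0h(-r)$ for all $r>0$ and all non-negative harmonic functions $h$ on $\{r/2<|w|<4r,\ \operatorname{Re}w<0\}$. Fix an integer $q>\max\{p,\log_2C_0\}$, let $0<\alpha<1/(4q)$, and put $\beta=\pi\alpha$.

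The Volterra operator on $L^2(0,1)$ is accretive. Its power of order $\alpha$, the Riemann--Liouville operator, is non-zero and quasinilpotent. By Kato's theorem on fractional powers (\cite{Kato}), the numerical range of this power lies in $\{|\arg z|\leq\beta/2\}$. Let $T$ be the direct sum of countably many copies of it. Then $T$ is quasinilpotent and not compact, and
\begin{equation}\label{sector}
\|(I-wT)^{-1}\|\leq1/\sin(\beta/2)\quad\text{for }|\arg w|\geq\beta.
\end{equation}

Suppose that $K\in\Sch_p$ and that $\bigcup_n\ker X^n$ is dense, where $X=T+K$. Constants may now depend on all these data. For $\lambda\neq0$, the operator $X-\lambda$ is Fredholm of index zero and its range contains every $\ker X^n$. So it is invertible. Write
\[
I-wX=\big(I-A(w)\big)(I-wT),\qquad A(w)=wK(I-wT)^{-1}.
\]
The regularized determinant $\det_p(I-A(w))$ is an entire function without zeros, so the logarithm $u(w)$ of its modulus is harmonic. The Carleman estimates (\cite[Section XI.9]{DS}) bound both $|\det_p(I-A)|$ and $|\det_p(I-A)|\,\|(I-A)^{-1}\|$ by $C\exp(C\|A\|_p^p)$. By \eqref{sector}, for $|\arg w|\geq\beta$,
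\begin{equation}\label{carleman}
u(w)\leq C(1+|w|^p),\qquad\log\|(I-wX)^{-1}\|\leq C(1+|w|^p)-u(w).
\end{equation}

For $r\geq1$ and a suitable constant $C_1$, the harmonic function $C_1r^p-u$ is non-negative on $\{r/2<|w|<4r,\ |\arg w|>\beta\}$. Hence $-u(-2r)\leq-C_0u(-r)+Cr^p$. By iteration, $-u(-r)\leq Cr^q$ for $r=1,2,4,\ldots$. A second application of Harnack's inequality in the same regions gives $-u(w)\leq C(1+|w|^q)$ on the boundary of the sector $\Pi=\{|\arg w|\leq2\beta\}$.

Since $2\beta q<\pi/2$, one has $\operatorname{Re}w^q\geq c|w|^q$ on $\Pi$ for some $c>0$. By \eqref{carleman}, there is $C_2>0$ such that
\[
\Phi(w)=e^{-C_2w^q}(I-wX)^{-1}
\]
is bounded on $\partial\Pi$. If $x\in\ker X^n$, then $(I-wX)^{-1}x$ is a polynomial, so $\Phi(w)x\to0$ as $w\to\infty$ in $\Pi$. The maximum principle gives $\|\Phi(w)x\|\leq\sup_{\partial\Pi}\|\Phi\|\,\|x\|$ on $\Pi$. Such vectors are dense, so $\Phi$ is bounded on $\Pi$.

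Let $a$ be the common image of $T$ and $X$ in the Calkin algebra. The entire function $(1-wa)^{-1}$ has norm at most $Ce^{C_2|w|^q}$ on $\Pi$, whose opening is less than $\pi/q$. By \eqref{sector}, it is bounded on $\partial\Pi$ and outside $\Pi$. The theorems of Phragm\'en--Lindel\"of and Liouville show that it is constant. Thus $a=0$, although $T$ is not compact.
\end{proof}

\section{Open problems}

Kuroda's theorem applies to every normed ideal other than the trace class. The proof of Corollary \ref{main cor} applies to any ideal norm that tends to zero along sequences that are bounded in $\Sch_2$ and null in operator norm. The weak Hilbert--Schmidt norm does not have this property.

\begin{problem}
Does Theorem \ref{main} \ref{ma} hold for every symmetrically normed ideal that properly contains $\Sch_2$?
\end{problem}

When $\sigma_e(T)$ has positive area, Proposition \ref{one step} bounds the Hilbert--Schmidt cost of absorbing a single vector. The total cost is zero for normal operators and positive for the examples in Theorem \ref{main} \ref{mc}. For almost normal operators, the next question belongs to the circle of problems in \cite{V3}.

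\begin{problem}
Which quasitriangular operators with essential spectrum of positive area satisfy $q_2(T)=0$?
\end{problem}

\end{document}
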